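# Reflection groups in Lobachevsky spaces with a Weyl vector. The dimensions 17 and 25

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Coxeter polyhedra in Lobachevsky space whose facets all touch one sphere or one horosphere, and whose reflection groups have full limit set. No arithmeticity or periodicity is assumed. We prove that the largest possible dimension is 17 for a sphere and 25 for a horosphere, and that the dimensions 20 to 24 do not occur. The bounds are attained by the polyhedra of Vinberg and Conway. We give applications to the cohomology of crystallographic groups and to coverings of Euclidean space by equal balls.

**Contents**

0. Introduction

§1. Weyl vectors and the cusp equation

§2. Polyhedra with a cusp

§3. Polyhedra without cusps

§4. Crystallographic groups and coverings by balls

## 0. Introduction

By the work of Nikulin, Vinberg [16], Khovanskii [10] and Prokhorov [14], a Coxeter polyhedron of finite volume in Lobachevsky space has dimension less than 996. Nikulin [12] extended their diagram method to generalized crystallographic reflection groups. For groups of parabolic type he obtained the bound 997. For finite volume, Guo and Zheng [9] have recently proved $n\le 81$, and Kolpakov [11] has proved $n\le57$.

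The largest known examples are much smaller. They are Borcherds' polyhedron of finite volume in dimension 21 [4] and Conway's polyhedron of parabolic type in dimension 25 [5]. Esselmann [7] showed that 21 is the exact bound for non-compact arithmetic groups.

In this paper we find exact bounds, without arithmetic hypotheses, for polyhedra with a *Weyl vector*. This is the property that distinguishes Conway's example. It is also central to the theory of Lorentzian Kac–Moody algebras [13], [8].

Let $V$ be a real vector space with a form of signature $(n,1)$, and let $\mathcal L$ be its Lobachevsky space. Let $\mathcal M\subset\mathcal L$ be a locally finite Coxeter polyhedron, possibly with infinitely many facets. Let $P(\mathcal M)$ be the set of outward normals of its facets, normalized by $e^2=2$.

We call $\mathcal M$ *full* if its set of points at infinity has empty interior. This holds whenever the limit set of its reflection group is the whole sphere. A *Weyl vector* is a vector $\rho\in V$ with
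$$(\rho,e)=-1\qquad\text{for all }e\in P(\mathcal M).$$
For a full polyhedron $\rho^2\le0$ (Lemma 1.1.1). If $\rho^2<0$, then $\mathcal M$ has finite volume and is circumscribed about a sphere. If $\rho^2=0$, it is circumscribed about a horosphere. A *cusp* is a point at infinity of $\mathcal M$ other than $\mathbb R^+\rho$.

**Theorem 1.** *Let $\mathcal M$ be a full Coxeter polyhedron of dimension $n$ with a Weyl vector $\rho$.*

*(a) If $\rho^2<0$, then $n\le17$.*

*(b) If $\rho^2=0$, then $n\le19$ or $n=25$. If moreover $\mathcal M$ has a cusp, then $n\le 17$ or $n=25$.*

*(c) If $n=25$, then $\mathcal M$ has a cusp of type $\tilde D_{24}$, $\tilde D_{16}\tilde E_8$ or $\tilde E_8^{\,3}$.*

Both 17 and 25 are attained. The Weyl chambers of the even unimodular lattices $II_{17,1}$ and $II_{25,1}$ have Weyl vectors with $\rho^2=-620$ and $\rho^2=0$ respectively [5].

The proof starts from a facet that cuts off an edge issuing from a cusp. Such a facet satisfies an equation in which the number 24 appears through the strange formula of Freudenthal and de Vries. For $II_{25,1}$ this computation is known from the work of Conway and Sloane [6, Ch. 24] and Borcherds [3] on the Leech lattice. We turn it into an inequality for arbitrary real Gram matrices of Coxeter type, and apply it at a cusp containing a component with the largest sum of marks. Weyl vectors of integral lattices were studied by arithmetic and automorphic methods in [2], [8], [13].

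Apart from the classical theory of Coxeter polyhedra, §§1 and 2 are self-contained. In §3 we use Kolpakov's bound for compact polyhedra. In §4 we deduce two consequences.

**Theorem 2.** *Let $G$ be a discrete group of motions of $\mathcal L$ of finite covolume which contains a reflection. If $n\ge20$ and $n\ne25$, then $H^1(G,V)\ne0$.*

**Theorem 3.** *Let $S\subset\mathbb R^d$ be a set whose non-zero squared distances all lie in $\{4+4\cos(\pi/m):m\ge2\}\cup[8,\infty)$. Suppose that the closed balls of radius $\sqrt2$ centred at the points of $S$ cover $\mathbb R^d$. Then $d\le18$ or $d=24$.*

The Leech lattice is such a set with $d=24$ [6, Ch. 23].

We do not obtain exact bounds for polyhedra without a Weyl vector. Remark 4.3 lists the other questions left open.

## §1. Weyl vectors and the cusp equation

We use the standard facts on polyhedra with acute angles ([17], [12, Sect. 1.3]). Our form has the sign opposite to that of [12]. For distinct $e,e'\in P(\mathcal M)$ put $c(e,e')=-(e,e')$. This number is zero or belongs to
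$$\mathcal C=\{2\cos(\pi/m):m\ge3\}\cup[2,\infty)\subset\{1\}\cup[\sqrt2,\infty).$$
In particular,
$$(e-e')^2=4+2c(e,e')\in\{4\}\cup[6,\infty).\tag{1}$$
The elements of $P(\mathcal M)$ are the nodes of the Coxeter diagram. Two nodes are *joined* if $c>0$, and the edge is *simple* if $c=1$.

### 1.1. Full polyhedra with a Weyl vector

**Lemma 1.1.1.** *Let $\mathcal M$ be full, with a Weyl vector $\rho$. Then $\rho$ lies in the closed future cone. If $\rho^2<0$, then $\mathcal M$ has finite volume. In all cases every facet has finite volume, and the facets through a cusp form a parabolic diagram of rank $n-1$.*

*Proof.* The convex cone $K=\{v:(v,e)\le0\text{ for all }e\in P(\mathcal M)\}$ has interior points in the future cone. If it contained a vector outside the closed future cone, its interior would meet the light cone, and $\mathcal M$ would not be full. So $K$ lies in the closed future cone, and $\rho\in K$.

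Let $\rho^2<0$. The vectors $e$ lie on a Euclidean sphere in the affine hyperplane $(\rho,\cdot)=-1$. By (1) there are finitely many of them. Hence $K$ is polyhedral and $\mathcal M$ has finite volume. The remaining assertions are then standard.

Let $\rho^2=0$. Choose an isotropic vector $\rho^*$ with $(\rho,\rho^*)=-1$, and write
$$e=\rho^*+p+(p^2/2-1)\rho,\qquad u=\rho^*+q+(q^2/2)\rho,$$
where $p,q\in\langle\rho,\rho^*\rangle^\perp=\mathbb R^{n-1}$. The vectors $u$ represent the points at infinity other than $\rho$. We have
$$(u,e)=1-|p-q|^2/2,\qquad (e-e')^2=|p-p'|^2.\tag{2}$$
Thus $e$ cuts off the ball of radius $\sqrt2$ with centre $p$. By (1) this family of balls is locally finite. Since $\mathcal M$ is full, the closed balls cover $\mathbb R^{n-1}$.

Each facet has finitely many sides. If it had infinite volume, some point of its sphere would lie outside all the other closed balls. The points just outside that sphere would then be uncovered, which is impossible.

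Finally, the balls whose spheres pass through a cusp cover a neighbourhood of it. So the corresponding Euclidean Coxeter polyhedron is bounded, and its diagram is parabolic of rank $n-1$. ∎

From now on $\mathcal M$ is as in the lemma, $d=n-1$ and $N=-\rho^2\ge0$. Every connected parabolic subdiagram is a component of the diagram of a cusp, since $\rho$ lies on no facet.

### 1.2. Parabolic diagrams

Let $X$ be a connected parabolic diagram of rank $r$. Its *marks* $m_a>0$ are defined by the conditions that $\sum m_aa$ is isotropic and $\min m_a=1$. Put $h=\sum m_a$. Nodes with mark 1 are called *special*, and they are all equivalent under automorphisms of $X$. Deleting one leaves a connected elliptic diagram, whose Coxeter number we denote by $\kappa$.

| $X$ | $h$ | $\kappa$ |
|---|---|---|
| $\tilde A_r$ | $r+1$ | $h$ |
| $\tilde D_r$ | $2r-2$ | $h$ |
| $\tilde E_6,\tilde E_7,\tilde E_8$ | $12,18,30$ | $h$ |
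| $\tilde B_r$, $r\ge3$ | $2r-2+\sqrt2$ | $2r$ |
| $\tilde C_r$, $r\ge2$ | $2+(r-1)\sqrt2$ | $2r$ |
| $\tilde F_4$ | $6+3\sqrt2$ | $12$ |
| $\tilde G_2$ | $3+\sqrt3$ | $6$ |

The irrational values arise because all roots have square 2. The marks in the last four rows are $(1,1,2,\dots,2,\sqrt2)$, $(1,\sqrt2,\dots,\sqrt2,1)$, $(1,2,3,2\sqrt2,\sqrt2)$ and $(1,2,\sqrt3)$. Always $\kappa\ge h$, and $h$ is rational exactly when $X$ is simply laced.

### 1.3. An inequality for finite root systems

Let $J$ be a connected elliptic diagram of type $A,B,D,E,F_4$ or $G_2$, with rank $r$ and Coxeter number $\kappa$. Let $\sigma=\sigma(J)$ be half the sum of the positive roots, so that $(\sigma,a)=1$ for all $a\in J$. Then
$$12\sigma^2\ge r\kappa(\kappa+1).\tag{3}$$
For simply laced $J$ equality holds, by the strange formula. For the other types (3) follows from
$$\sigma(B_r)^2=\sum_{j=0}^{r-1}\Big(j+\frac1{\sqrt2}\Big)^2,\qquad\sigma(F_4)^2=28+18\sqrt2,\qquad\sigma(G_2)^2=4+2\sqrt3 .$$

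Let $\lambda$ be a vector in the span of $J$ with $(\lambda,a)\in\{0\}\cup\mathcal C$ for all $a\in J$. Put
$$x=\lambda^2,\qquad\Delta=\sum_{\alpha>0}(\lambda,\alpha)\big((\lambda,\alpha)-1\big).$$
The non-zero coefficients of a positive root are at least 1. So each $(\lambda,\alpha)$ is zero or at least 1, and $\Delta\ge0$.

**Lemma 1.3.1.** *For $\ell>0$ and $\mu=\ell\kappa$,*
$$12(\lambda-\ell\sigma)^2\ge r\mu(\mu+\ell)-12(\mu-1)x+12\ell\Delta.\tag{4}$$

*Proof.* We have $\sum_{\alpha>0}(\lambda,\alpha)^2=\kappa x$, so $2(\lambda,\sigma)=\kappa x-\Delta$. Expand the square and apply (3). ∎

If $0<x\le2$, adjoining to $J$ a node with the weights $(\lambda,a)$ gives a connected elliptic or parabolic diagram. The classification of these diagrams leaves four possibilities.

(i) $J$ is simply laced and $\lambda$ is a minuscule fundamental weight. Then $x\le(r+1)/4$, and $x\le r/4$ unless $J=A_r$.

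(ii) $J=A_r$ and $\lambda=c\omega$, where $c\ge\sqrt2$ and $\omega$ is the weight of an end node.

(iii) $J=B_r$, $\lambda=\omega_1$, $x=1$, $\Delta=2-\sqrt2$; or $J=B_3$, $\lambda=\omega_3$, $x=3/2$, $\Delta=3(2-\sqrt2)$.

(iv) $x=2$ and $\Delta\ge2$. Here $\lambda$ is a root, or $\sqrt2$ times a weight of square 1 of $D_r$ ($r\ge3$), or the weight $\omega_4$ of $B_4$.

The nodes of $B_r$ are numbered so that the non-simple edge comes last. For $B_r$ with $r\ge5$, only $\omega_1$, $\sqrt2\omega_1$ and $\omega_2$ occur.

### 1.4. The cusp equation

Let $z$ be a cusp, normalized by $(\rho,z)=-1$. For each component $X$ of its diagram, $\sum m_aa$ is a multiple of $z$. Pairing with $\rho$ gives $\sum m_aa=hz$.

Choose a special node $o$ in each component $X$, and put $J=X\setminus\{o\}$. The union of the diagrams $J$ defines an edge of $\mathcal M$ issuing from $z$. By Lemma 1.1.1 its other end is a finite vertex or a cusp. Choose a facet $e$ which contains this end but not the whole edge, and put $\ell=-(e,z)>0$.

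For each $X$ let $\lambda$ be the vector in the span of $J$ with $(\lambda,a)=c(e,a)$ for $a\in J$. The Gram matrix of $e$ together with all the diagrams $J$ is positive semidefinite. Hence
$$\sum_X x\le2.\tag{5}$$
Define
$$L=\ell h=\sum_{a\in X}m_ac(e,a),\qquad\mu=\ell\kappa\ge L,$$
$$w=12(\lambda-\ell\sigma)^2,\qquad g=w-r(1+\ell).$$
We call $L$ the *level* of $X$.

The vector $e-\ell\rho$ is orthogonal to $z$ and has square $2+2\ell-\ell^2N$. The Euclidean space $z^\perp/\mathbb Rz$ is the orthogonal sum of the spans of the diagrams $J$, and the components of $e-\ell\rho$ are $\ell\sigma-\lambda$. Therefore
$$\sum_Xw=24(1+\ell)-12\ell^2N,\qquad\sum_Xg=(24-d)(1+\ell)-12\ell^2N.\tag{6}$$
This is the *cusp equation*. Its derivation shows that $w$ depends only on $e$ and $X$, and not on $o$. By (4),
$$g\ge(\mu-1)\big(r(\mu+1+\ell)-12x\big)+12\ell\Delta.\tag{7}$$

Call $X$ *plain* if $e$ is joined to exactly one node of $X$ and this node is special. Computing $w$ with that node deleted, we get
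$$w\ge r\mu(\mu+\ell)\qquad\text{for plain }X.\tag{8}$$

Always $L\ge1$. If $L<2$, then $e$ is joined to just one node of $X$, and $L=2\cos(\pi/m)$ for some $m\ge3$. In particular, $L=1$ means that $X$ is plain and the joining edge is simple. If $\ell$ is rational, the table shows that every level is either 1 or at least 2. Indeed, the only quadratic numbers $2\cos(\pi/m)$ are $\sqrt2$, $\sqrt3$ and $(1+\sqrt5)/2$.

Let $\theta=\sum_{a\in J}m_aa$, a root of $J$. Then
$$L=(\lambda,\theta)+c(e,o),\qquad(\lambda,\theta)\le2.\tag{9}$$

Call $X$ *high* if $L\ge2$. In this case $w\ge w/(\mu-1)$, so (4) gives
$$w\ge r\varphi-12x,\qquad\varphi=\frac{\mu(\mu+\ell)}{\mu-1}\ge\max(4+\ell,\ 1+3\ell).\tag{10}$$
For the last estimate we used $\varphi\ge\mu+1+\ell$ and $\mu\ge2\ell$. In particular, $g\ge3r-12x$ for high $X$.

## §2. Polyhedra with a cusp

**Theorem 2.0.** *Suppose that $\mathcal M$ has a cusp and $d\ge17$. Then $d=24$, $N=0$, and $\mathcal M$ has a cusp of type $\tilde D_{24}$, $\tilde D_{16}\tilde E_8$ or $\tilde E_8^{\,3}$.*

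The proof occupies this section. Throughout, $d\ge17$, so by (6)
$$\sum_Xg\le7(1+\ell).\tag{11}$$

### 2.1. Components of level one

**Lemma 2.1.1.** *For every cusp and every choice of special nodes, some component has level 1. Thus $\ell=1/h_0$, where $h_0$ is the least value of $h$ at the cusp.*

*Proof.* The components cannot all be high. Otherwise (10) gives $\varphi\ge3.25+1.5\ell$ and
$$\textstyle\sum w\ge17(3.25+1.5\ell)-24>24(1+\ell),$$
contrary to (6). Since $h\ge2$, it follows that $\ell<1$.

Suppose that no component has level 1. Then $\ell$ is irrational and $\mu\ge\sqrt2$ for every component. We claim that
$$w\ge r(2+\sqrt2\,\ell)-5x\tag{12}$$
for every component. By (5) this gives $\sum w\ge24+17\sqrt2\,\ell>24(1+\ell)$, a contradiction.

For plain $X$, (12) follows from (8). Let $X$ be non-plain. Then $\lambda\ne0$, and $r\ge2$ because $\ell<1$. By (4) it suffices to prove
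$$Q=r(\mu^2-2)+r\ell(\mu-\sqrt2)-(12\mu-17)x+12\ell\Delta\ge0 .$$
Since $4(\mu^2-2)-(12\mu-17)=(2\mu-3)^2$, this holds if $r\ge4x$. Assume $r<4x$, and go through the list of Sect. 1.3.

*Case (i).* Here $X=\tilde A_r$, $\ell=\mu/(r+1)$ and $\mu=1+c(e,o)$. As $\ell$ is irrational, $\mu\ge1+\sqrt2$. Using $x\le(r+1)/4$ and $r\ge2$, we get
$$Q\ge\tfrac12(2\mu-3)^2+\tfrac23\mu(\mu-\sqrt2)-\tfrac14(12\mu-17).$$
The right side is positive at $\mu=1+\sqrt2$ and increases from there.

*Case (ii).* Again $\mu\ge1+\sqrt2$. Here $x=c^2r/(r+1)$ and $(\lambda,\sigma)=cr/2$. The difference of the two sides of (12) equals $r/(r+1)$ times
$$17c^2-12\mu c+(r+1)(\mu^2-2)+\mu(\mu-\sqrt2).$$
This is at least $\frac{32}{17}\mu^2-\sqrt2\mu-6$, which is positive.

*Case (iii).* Here $\ell=\mu/(2r)$. For $(r,x)=(2,1),(3,1),(3,3/2)$ respectively, $Q$ is at least
$$2.5\mu^2-11\mu+13,\qquad3.5\mu^2-11.6\mu+11,\qquad3.5\mu^2-15.2\mu+19.5 .$$
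These polynomials have negative discriminants.

*Case (iv).* Here $r\le7$ and
$$Q\ge r\mu^2-24\mu+34-2r+\ell\big(24+r(\mu-\sqrt2)\big).$$
The right side of (12) is negative if $r=2$, if $r=3$ and $\ell\le0.94$, or if $r=4$ and $\ell\le0.35$. The remaining cases are as follows.

| $r$ | lower bound for $\ell$ | lower bound for $Q$ |
|---|---|---|
| 3 | $0.94$ | $3\mu^2-24\mu+50$ |
| 4 | $0.35$ | $4\mu^2-22.6\mu+32.4$ |
| 5 | $\mu/10$ | $5.5\mu^2-22.4\mu+24$ |
| 6 | $\mu/12$ | $6.5\mu^2-22.8\mu+22$ |
| 7 | $\mu/18$ | $7.3\mu^2-23.3\mu+20$ |

All five discriminants are negative. ∎

### 2.2. New cusps

The node $e$ is joined to each component of level 1 by one simple edge, which ends at a special node. This produces new parabolic subdiagrams. We write $\tilde B_2=\tilde C_2$.

**Lemma 2.2.1.** *Consider only the components of level 1. The diagram of $\mathcal M$ contains:*

*(a) $\tilde D_4$, if there are four components;*

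*(b) $\tilde E_6$, if there are three components $\tilde A_2$;*

*(c) $\tilde E_7$, if there are three components of types $\tilde A,\tilde B,\tilde D$ and ranks at least 3, or a component $\tilde A_5$ and another component $\tilde A_5$ or $\tilde D_4$;*

*(d) $\tilde E_8$, if there are two components among $\tilde A_r$ $(r\ge4)$, $\tilde B_r,\tilde D_r$ $(r\ge5)$ and $\tilde E_r$, or one simply laced component of rank at least 8;*

*(e) $\tilde C_{2k}$, if there are two components $\tilde B_k$, $k\ge2$.*

*Proof.* The diagrams $\tilde E_6,\tilde E_7,\tilde E_8$ are trees with arms of lengths $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$.

In (a), (b) and the first part of (c), take $e$ as the centre. In the second part of (c), take as centre the node of $\tilde A_5$ joined to $e$. Two arms, of lengths 1 and 3, run along the cycle, and the third runs through $e$.

In the first part of (d), the centre is the branch node of the first component nearest to $e$. For a cycle it is the node joined to $e$. The short arms stay in that component, and the long arm runs through $e$ into the second one. For a single $\tilde A_r$ or $\tilde D_r$ with $r\ge8$ use the same centre, with $e$ ending the arm of length 1 or 2 respectively.

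In (e), take the path through $e$ which begins and ends with a non-simple edge. ∎

Let $H$ be the largest value of $h$ over all connected parabolic subdiagrams of $\mathcal M$. It exists because their ranks are at most $d$. **From now on $z$ is a cusp having a component $X_1$ with $h=H$.** Cases (a)–(d) of the lemma give $H\ge6,12,18,30$ respectively.

### 2.3. The case of integral $h_0$

The components of level 1 are now simply laced and have $g=0$. All other components are high. We first show that there are no high components.

Suppose that there are, and let $R$ be their total rank. Then $X_1$ is high. By (5), (10) and (11), $3R-24\le7(1+\ell)$. So $R\le11$, and $R\le10$ if $h_0\ge4$. Accordingly the components of level 1 have total rank at least 6, and at least 7 if $h_0\ge4$.

In what follows $r,\mu,x,\lambda,g$ refer to $X_1$. The other components contribute at least $-12(2-x)$ to (11). Together with (7) this gives
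$$(\mu-1)\big(r(\mu+1+\ell)-24\big)\le7(1+\ell).\tag{13}$$
As $\ell\le1/2$, each of the following is impossible:
$$r\ge6,\ \mu\ge4;\qquad r\ge7,\ \mu\ge3;\qquad r\ge9,\ \mu\ge\tfrac83;\qquad r\ge10,\ \mu\ge\tfrac94.\tag{14}$$

**Statement.** *The component $X_1$ is simply laced, $\lambda=\theta$, and the components of level 1 are of type $\tilde A$.*

*Proof.* By the table, $H\ge12$ implies $r\ge6$, and $H\ge18$ implies $r\ge7$.

*Let $h_0=3,4$ or $5$.* Lemma 2.2.1 gives $H\ge12,18,30$ respectively. Since $\mu\ge H/h_0$, this contradicts (14).

*Let $h_0\ge6$.* Each high component has $h\ge12$, hence rank at least 6. So $X_1$ is the only one, and $r\le10$.

Suppose $h_0=6$. If $r\ge9$, then $\kappa\ge16$ and $\mu\ge8/3$. If $r\le8$, the components of level 1 have total rank at least 9. Then $H\ge18$ by Lemma 2.2.1(c), and $\mu\ge3$. Both cases contradict (14).

Suppose $h_0\ge7$. If the components of level 1 have total rank 7, then $r=10$, $H<20$ and $h_0\le9$. So the only such component is $\tilde A_7$. Then $H\ge16$, $\kappa\ge18$ and $\mu\ge9/4$, contrary to (14).

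Their total rank is therefore at least 8. Lemma 2.2.1(d) gives $H\ge30$, so $X_1=\tilde E_8$. It is not plain, since (8) would give $g\ge24$. Thus $\lambda=\theta$. By (14) we have $L<3$, and then $L=2$ by (9). So $h_0=15$, and the components of level 1 are of type $\tilde A_{14}$.

*Let $h_0=2$.* Then $H\ge6$, and (13) leaves
$$X_1\in\{\tilde A_5,\ \tilde D_4,\ \tilde D_5,\ \tilde B_4,\ \tilde C_4\}.$$
Any other high component has rank at least 2. So (10) and (11) give
$$g\le10.5+\max(0,18-12x).\tag{15}$$
A plain $X_1$ would have $g\ge36$, so $X_1$ is not plain.

For the last three types $\mu=4$. If $x<2$, then $x\ge1$ and (7) gives $g\ge30$. If $x=2$ and $X_1=\tilde D_5$, then (7) gives $g\ge22.5$. If $x=2$ and $J=B_4$, then $(\lambda,\sigma)\le5+\sqrt2$ and $\sigma^2=16+6\sqrt2$, so $g\ge6+6\sqrt2$. Each of these contradicts (15).

So $X_1$ is $\tilde A_5$ or $\tilde D_4$, with $H=6$ and $L=3$. The vector $\lambda$ is not $\sqrt2$ times a minuscule weight, because $3-\sqrt2\notin\mathcal C$. Suppose that $\lambda$ is the minuscule weight of a node $a$. Take two nodes of components of level 1 that are joined to $e$. There are three cases.

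- If $X_1=\tilde D_4$, these two nodes, $e$ and $X_1\setminus\{o\}$ form $\tilde D_6$.
- If $X_1=\tilde A_5$ and $a$ is not adjacent to $o$, these two nodes, $e$, $a$ and the two neighbours of $a$ in $X_1$ form $\tilde D_5$.
- If $X_1=\tilde A_5$ and $a$ is adjacent to $o$, then $x=5/6$ and $g=25$.

The first two cases contradict $H=6$, and the third contradicts (15). Only $\lambda=\theta$ remains. ∎

The Statement holds for every choice of special nodes. By (5), it forces $\lambda=0$ in all components other than $X_1$.

Now move the chosen node of one component $\tilde A_k$ of level 1 to an adjacent node, and keep the other choices. We obtain a facet $e'\ne e$ with the same $\ell$. It has the same products as $e$ with the nodes of all the other components. Hence $e-e'\in z^\perp$ and $(e-e')^2=k/(k+1)$, contrary to (1).

So all components have level 1 and $h=H$. Since $d\ge17$, Lemma 2.2.1 would give a larger value of $h$ unless $H\ge30$. Equation (6) becomes
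$$12N=(24-d)H(H+1).$$
Thus $d\le24$. If $d=24$, then $N=0$, and the table leaves the three types in Theorem 2.0.

If $17\le d\le23$, the only possible diagram is $\tilde D_d$. Its spinor weights have square $d/4>2$. By (5), the node joined to $e$ therefore lies at the same end of the diagram as $o$. Choosing $o$ at each end in turn gives facets $e,e'$ with $(e-e')^2=d/4$. This lies strictly between 4 and 6, contrary to (1).

### 2.4. The case of irrational $h_0$

We show that this case does not occur. All components of level 1 have one type $Y$, and they have $g>0$ by (8). Also $h_0\ge2+\sqrt2$, so $\ell<0.293$.

**Step 1. Levels in $(1,2]$.** The number $2h_0$ is not in the table, so $L\ne2$. Every level belongs to $\mathbb Q(\sqrt2,\sqrt3)$. The numbers $2\cos(\pi/m)>1$ in this field are $\sqrt2$, $\sqrt3$ and $(\sqrt2+\sqrt6)/2$. Comparing $h=Lh_0$ with the table, we find only
$$Y=\tilde B_k\ \ (k\ge2),\qquad X=\tilde C_{2k-1},\qquad L=\sqrt2 .$$
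Call such an $X$ *exceptional*. It has $\mu=2r/(r+\sqrt2-1)$.

If it is plain, then $g>2r$ by (8). Otherwise $e$ is joined by a simple edge to the node $j\in\{1,2\}$ of $J=B_r$, and to no other node of $X$. Then $x=j$ and
$$w=12\ell^2\big(\sigma(B_j)^2+\sigma(B_{r-j})^2\big),$$
where $B_1=A_1$. This gives the following lower bounds for $g$.

| | $r=3$ | $r=5$ | $r=7$ |
|---|---|---|---|
| $j=1$ | $0.1$ | $4.2$ | $9.4$ |
| $j=2$ | $0.1$ | $-0.2$ | $2.9$ |

For $r\ge9$, inequality (7) gives $g>0$, and it gives $g>13$ if $j=1$. By (5) the negative entry occurs at most once.

**Step 2. There are no levels $L>2$.** Let $X$ have such a level. Then $h>6.8$, so $r\ge4$. If $X$ is plain, then $g\ge12$. Suppose it is not. By (9), $c(e,o)\ge1$ and $L\ge1+\sqrt2$. So $h>8.2$.

*Let $X$ be simply laced.* If $L<3$, then $L=1+2\cos(\pi/m)$ or $L=2\sqrt2$. By the list in Step 1, $L$ has non-negative coordinates in the basis $1,\sqrt2,\sqrt3,\sqrt6$. So $h=Lh_0$ is irrational, which is false.

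Hence $\mu\ge3$ and $h>10$. If $r\ge7$, then (7) gives $g\ge8+14\ell$. Otherwise $X=\tilde E_6$ and $h_0=2+\sqrt2$, and (7) gives $g>11$.

*Let $X=\tilde B_r$, $r\ge5$, or $X=\tilde C_r$, $r\ge6$.* In $J$, the node $e$ is joined only to a node $j\in\{1,2\}$. Project onto the span of the last $s=r-j$ nodes. By (3),
$$w\ge\ell^2s(2s)(2s+1).$$
If $j=1$, then $\ell\ge(1+\sqrt2)/(2r-0.58)$, and so $w\ge4.7(r-1)$.

If $j=2$, then $r\ge6$ and $\ell\ge3/(2r-0.58)$. For $\tilde B_r$ this follows from $L\ge3$, and for $\tilde C_r$ from $L\ge1+\sqrt2$. So $w\ge4.9(r-2)$. In both cases $g\ge w-1.3r>11$.

*Let $X=\tilde F_4$.* Then $h_0<4.3$, so $Y=\tilde C_2$. We have $x=2$ and $(\lambda,\sigma)=5+3\sqrt2$, which gives $g>8.8$. A component $Y$ has $g>0.9$.

In every case, allowing for the one possible negative term of Step 1, we obtain $\sum g>7(1+\ell)$. This contradicts (11).

**Step 3. There are no exceptional components.** Suppose there are $t\ge1$ of them. Then $H=h(\tilde C_{2k-1})$. By Lemma 2.2.1(e) there is only one component of level 1, so $d=k+t(2k-1)\ge17$. By (5), at most two exceptional components are non-plain, and if there are two, both have $x=1$. We use the bounds of Step 1.

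- If $k=2$, then $t\ge5$. Three exceptional components are plain and contribute more than 18.
- If $k=3$, then $t\ge3$. One of them is plain and has $g>10$.
- If $k=4$ or $5$, then $t\ge2$. One of them is plain or has $x=1$, and so has $g>9.4$.
- If $k\ge6$, then $r\ge11$ and $\mu>1.927$. By (7), $g>7.5+10\ell$.

Each case contradicts (11).

**Step 4. All components are of type $Y$.** For $Y=\tilde C_2,\tilde G_2,\tilde F_4$, direct computation from $w=12\sigma^2/h^2$ gives $g/r>0.46,\ 0.78,\ 0.43$ respectively. Here $d\ge18,18,20$ respectively. For $Y=\tilde C_k$ with $k\ge3$, (8) gives $g/r>0.54$, and $\ell<0.21$. In all these cases $\sum g>(24-d)(1+\ell)$, contrary to (6).

So $Y=\tilde B_k$ with $k\ge3$. Since $g>0$, we have $d\le23$. If $k\le4$, Lemma 2.2.1(c) gives $H\ge18$. If $k\ge5$ and there are at least two components, then $k\le11$ and Lemma 2.2.1(d) gives $H\ge30$. Both contradict $H=2k-2+\sqrt2$.

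There remains the single component $\tilde B_d$. Repeat the construction of Sect. 1.4, this time deleting the node with mark $\sqrt2$. Then $J=D_d$. The derivations of (4), (5) and (6) are unchanged, with
$$\mu=\ell(2d-2)>0.957L,\qquad\ell\le\mu/32.$$
So (6) gives $w\le24+0.75\mu$.

If $\lambda=0$, then $L\ge\sqrt2$, $\mu>1.35$ and $w\ge17\mu^2$. If $\lambda\ne0$, then $e$ is joined to a node with mark 2, because the spinor weights have square greater than 2. Then $\mu>1.9$, and (4) gives $w\ge17\mu^2-24(\mu-1)$. Both lower bounds exceed $24+0.75\mu$.

This completes the proof of Theorem 2.0. ∎

## §3. Polyhedra without cusps

We use two known results.

**Theorem 3.1** (Kolpakov [11]). *A compact Coxeter polyhedron in Lobachevsky space has dimension at most 17.*

**Lemma 3.2** (Vinberg [16]; see [12, Lemma 1.5.1.4]). *Let the plane angles of a simple convex polytope of dimension $m$ be given weights, and let $C\ge0$. Suppose that the weights at every vertex add up to at most $Cm$, and that the weights of every $k$-gonal two-dimensional face add up to at least $5-k$. Then $m<8C+6$.*

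**Proposition 3.3.** *Suppose that $\mathcal M$ has no cusps. Then $n\le17$ if $\rho^2<0$, and $n\le19$ if $\rho^2=0$.*

*Proof.* If $\rho^2<0$, then $\mathcal M$ is compact and Theorem 3.1 applies. Let $\rho^2=0$. By Lemma 1.1.1 all facets are compact.

Suppose that some dihedral angle is $\pi/m$ with $m\ge4$. The corresponding face of codimension 2 is a Coxeter polyhedron. This is a case of a theorem of Borcherds and Allcock [1, §2], and it can be checked directly. An angle of this face is determined by an elliptic diagram of rank 4. It differs from the corresponding angle of $\mathcal M$ only for the diagrams $B_4$, $F_4$ and $H_4$, where it equals $\pi/4$, $\pi/4$ and $\pi/10$. By Theorem 3.1, $n-2\le17$.

Suppose now that all dihedral angles are $\pi/2$ or $\pi/3$. There are no parabolic subdiagrams. Hence a subdiagram is elliptic unless it contains a pair with $c>2$.

It follows that no two-dimensional face is a triangle. In a quadrangle, both pairs of opposite sides have $c>2$. These pairs span Lorentzian planes, which cannot be orthogonal to each other. So the nodes of some two adjacent sides are joined.

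In one facet, give a plane angle the weight 1 if the nodes of its sides are joined, and the weight 0 otherwise. The diagram of a vertex is a forest, so Lemma 3.2 applies with $C=1$. Thus $n-1<14$. ∎

Theorem 1 follows from Theorem 2.0 and Proposition 3.3.

**Remark 3.4.** Theorem 3.1 is used only in Proposition 3.3. Vinberg's classical bound 29 [16] would give 29 and 31 there in place of 17 and 19.

## §4. Crystallographic groups and coverings by balls

### 4.1. Proof of Theorem 2

Let $W$ be the subgroup generated by the reflections in $G$, and let $\mathcal M$ be its fundamental polyhedron. Then $G=W\rtimes A$, where $A$ is the stabilizer of $\mathcal M$.

A non-trivial normal subgroup of $G$ has full limit set. So $\mathcal M$ contains no half-space, and by convexity it is full.

For $e\in P(\mathcal M)$, let the reflection in $e$ act on $V$ by the affine map
$$v\mapsto v-\big((v,e)+1\big)e .$$
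This map fixes the hyperplane $(v,e)=-1$. Two such maps belonging to intersecting facets have a common fixed point, so the Coxeter relations hold. Let $A$ act linearly. We obtain an affine action of $G$ whose linear part is the standard one.

If $H^1(G,V)=0$, this action has a fixed point. A fixed point is a Weyl vector of $\mathcal M$. By Theorem 1, $n\le19$ or $n=25$. ∎

The normals of a full polyhedron span $V$. So a Weyl vector is unique and is fixed by $A$. When it exists, $G$ is therefore a generalized crystallographic reflection group of elliptic or parabolic type in the sense of [12, §2]. For these groups, Theorem 1 replaces the bounds 996 and 997 by the exact values 17 and 25.

### 4.2. Proof of Theorem 3

To each $p\in S$ attach the vector $e$ from the proof of Lemma 1.1.1. By (2), these vectors are the normals of a locally finite Coxeter polyhedron of dimension $d+1$ with an isotropic Weyl vector $\rho$. The balls cover $\mathbb R^d$, so every point at infinity of this polyhedron other than $\rho$ lies on one of their spheres. Hence the polyhedron is full, and Theorem 1(b) applies. ∎

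**Remark 4.3.** We have not excluded polyhedra without cusps circumscribed about a horosphere in dimensions 18 and 19. Nor have we proved that Conway's polyhedron is the only example in dimension 25.

## References

1. D. Allcock, *Infinitely many hyperbolic Coxeter groups through dimension 19*, Geom. Topol. 10 (2006).
2. A. G. Barnard, *The singular theta correspondence, Lorentzian lattices and Borcherds–Kac–Moody algebras*, Ph.D. thesis, Berkeley, 2003.
3. R. E. Borcherds, *The Leech lattice*, Proc. Roy. Soc. London A 398 (1985).
4. R. E. Borcherds, *Automorphism groups of Lorentzian lattices*, J. Algebra 111 (1987).
5. J. H. Conway, *The automorphism group of the 26-dimensional even unimodular Lorentzian lattice*, J. Algebra 80 (1983).
6. J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer.
7. F. Esselmann, *Über die maximale Dimension von Lorentz-Gittern mit coendlicher Spiegelungsgruppe*, J. Number Theory 61 (1996).
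8. V. A. Gritsenko and V. V. Nikulin, *Lorentzian Kac–Moody algebras with Weyl groups of 2-reflections*, Proc. London Math. Soc. 116 (2018).
9. L. Guo and F. Zheng, *Dimension bounds for finite-volume hyperbolic Coxeter polytopes*, arXiv:2611.01795.
10. A. G. Khovanskii, *Hyperplane sections of polyhedra, toric varieties and discrete groups in Lobachevskii space*, Funct. Anal. Appl. 20 (1986).
11. A. Kolpakov, *Linear programming certificates for dimension bounds of hyperbolic Coxeter polytopes*, arXiv:2611.31913, and the companion proofs cited there.
12. V. V. Nikulin, *Algebraic surfaces with log-terminal singularities and nef anticanonical class and reflection groups in Lobachevsky spaces. I*, preprint, 1994.
13. V. V. Nikulin, *Reflection groups in Lobachevskii spaces and the denominator identity for Lorentzian Kac–Moody algebras*, Izv. Math. 60 (1996).
14. M. N. Prokhorov, *The absence of discrete reflection groups with noncompact fundamental polyhedron of finite volume in Lobachevskii space of large dimension*, Math. USSR Izv. 28 (1987).
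15. È. B. Vinberg, *Some arithmetical discrete groups in Lobachevskii spaces*, in: Discrete Subgroups of Lie Groups and Applications to Moduli, Oxford, 1975.
16. È. B. Vinberg, *The absence of crystallographic groups of reflections in Lobachevsky spaces of large dimension*, Trudy Moskov. Mat. Obshch. 47 (1984).
17. È. B. Vinberg, *Hyperbolic reflection groups*, Russian Math. Surveys 40 (1985).
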